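\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}

\title[Sections of Minimal Self-Intersection]{Lefschetz Fibrations with Sections of Minimal Self-Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K43, 57K20}

\begin{abstract}
A section of a Lefschetz fibration of genus $g\geq2$ with $n\geq 1$ singular fibers over a surface of genus $h$ has self-intersection at least $2-2h-n$. We prove that this Milnor--Wood bound is attained for every $g\geq 3$, every $h\geq 0$ and all large $n$. We also prove that it is the only restriction once $n$ and the absolute value of the self-intersection are large and the section is negative. In particular, for $g\geq3$ and large $m$, the $m$th power of the boundary twist is a product of $n$ positive Dehn twists about nonseparating curves if and only if $n\geq m+2$. In genus $2$ we show that the bound over $\mathbb{S}^2$ is optimal up to an additive constant.
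\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The theorems of Donaldson~\cite{d} and Gompf~\cite{gs} turn many questions about symplectic $4$-manifolds into questions about products of positive Dehn twists. Sections fit well into this dictionary. A genus-$g$ Lefschetz fibration over $\mathbb{S}^2$ with $n$ singular fibers and a section $S$ of self-intersection $-m$ corresponds to a relation
\[
t_\delta^{m}=t_{c_1}t_{c_2}\cdots t_{c_n}
\]
in the mapping class group $\Mod_g^1$ of a genus-$g$ surface with one boundary component $\delta$. Smooth sections are much less rigid than holomorphic ones: a fibration can have infinitely many homology classes of them~\cite{ls1}. It can also have no section at all~\cite{bh}.

A basic problem is to determine which self-intersection numbers occur. Over $\mathbb{S}^2$, Smith~\cite{sm} and Stipsicz~\cite{st} proved that $S^2\leq -1$. Over a base of genus $h\geq 1$, Baykur, Korkmaz and Monden~\cite{bkm} showed that $S^2\leq 2h-2$ is the only bound depending on $g$ and $h$ alone. A lower bound must therefore involve the number $n$ of singular fibers. Recently, Lee and Serv\'an~\cite[Lemma 1.2]{ls2} proved that $S^2>-n$ over $\mathbb{S}^2$, and used this to show that a fibration with $b_2^+=1$ has only finitely many homology classes of sections. As far as we know, it has remained open whether this estimate is close to optimal, even to leading order. It is far from optimal in genus $1$, where $S^2=-n/12$. Fiber sums do not help to decide the question, since the ratio $-S^2/n$ of a sum is a weighted average of the ratios of the summands.

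In this paper we determine the optimal lower bound in every genus $g\geq 3$ and over every base. All fibrations are assumed to be relatively minimal, with one critical point in each singular fiber. Our first main result is the following.

\begin{theorem}\label{T1}
Let $S$ be a section of a Lefschetz fibration of genus $g\geq 2$ with $n\geq 1$ singular fibers over a closed oriented surface of genus $h\geq 0$. Then
\[
S^2\geq 2-2h-n .
\]
For each $g\geq 3$ there is an integer $n_0$ such that, for all $h\geq 0$ and $n\geq n_0$, equality holds for a section of some such fibration, all of whose singular fibers are irreducible.
\end{theorem}

The inequality improves the estimate of~\cite{ls2} only by one, and it follows from the classical argument of Milnor and Wood~\cite{w}. The new part of Theorem~\ref{T1} is the equality. For surface bundles, where $n=0$, the corresponding sharpness result is due to Baykur, Korkmaz and Monden~\cite{bkm}. We show further that there is no other restriction in the stable range.

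\begin{theorem}\label{T2}
For each $g\geq 3$ there is an integer $N$ with the following property. Let $h\geq 0$ and $m,n\geq N$. There exists a genus-$g$ Lefschetz fibration over a surface of genus $h$ with $n$ singular fibers and a section of self-intersection $-m$ if and only if $m\leq n+2h-2$. In that case the singular fibers can be chosen irreducible.

In particular, for $m\geq N$ the element $t_\delta^m\in\Mod_g^1$ is a product of exactly $n$ positive Dehn twists about nonseparating curves if and only if $n\geq m+2$.
\end{theorem}

Baykur, Monden and Van Horn-Morris~\cite{bmv} proved that these elements have arbitrarily long positive factorizations. Theorem~\ref{T2} gives the shortest length and all the lengths above it. In genus $2$ we obtain a weaker statement, and we do not know whether equality can hold in Theorem~\ref{T1}.

\begin{theorem}\label{T3}
There is a constant $C$ such that, for every $m\geq 1$, some genus-$2$ Lefschetz fibration over $\mathbb{S}^2$ with at most $m+C$ singular fibers, all irreducible, has a section of self-intersection $-m$.
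\end{theorem}

To reach equality, each new Dehn twist has to contribute a full boundary twist. A lantern relation having $\delta$ as a boundary curve does exactly this. Iterating it as $\delta$ winds around a handle lets us insert long words supported off that handle without any loss. We do this for two different handles and combine the results by the breeding technique~\cite{b,bh}. As in the genus-$3$ constructions of Baykur~\cite{b} and Altun\"oz~\cite{al}, the boundary twists of two overlapping subsurfaces cancel against each other.

The paper is arranged as follows. Section~\ref{S2} collects the relations that we need and proves the inequality. In Section~\ref{S3} we construct the extremal factorizations. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}.

\section{Preliminaries}\label{S2}

In this section we fix notation, recall some standard relations~\cite{fm} and record two elementary lemmas on powers of Dehn twists. We then prove the lower bound.

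\subsection{Mapping class groups}
Surfaces are compact, connected and oriented, and curves are simple and closed. The group $\Mod(Y)$ consists of the isotopy classes, relative to $\partial Y$, of orientation-preserving diffeomorphisms of $Y$ fixing $\partial Y$ pointwise. Mapping classes of a subsurface are extended by the identity. We write $\Sigma_g$ for the closed surface of genus $g$, and $\Sigma_g^1$ for the surface of genus $g$ with one boundary component $\delta$. The positive Dehn twist about $c$ is $t_c$. The twist $t_\delta$ is central in $\Mod_g^1=\Mod(\Sigma_g^1)$.

The group $\Mod_g^1$ is generated by twists about nonseparating curves. Its abelianization is $\Z/10$ for $g=2$ and is trivial for $g\geq 3$; see~\cite{k1}.

For a subset $\cA$ of a group, $\cA^L$ denotes the set of products of exactly $L$ elements of $\cA$. We reserve $\cP\subset\Mod_g^1$ for the set of positive Dehn twists about nonseparating curves.

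\subsection{Lantern and chain relations}
In a four-holed sphere with boundary curves $b_1,\dots,b_4$ there are curves $x_1,x_2,x_3$, one for each partition of the boundary into two pairs, which satisfy the \emph{lantern relation}
\[
t_{x_1}t_{x_2}t_{x_3}=t_{b_1}t_{b_2}t_{b_3}t_{b_4}.
\]
One may take for $x_1,x_2$ any two curves with geometric intersection number two. In particular, the three partitions can be made to appear in any order.

Let $c_1,\dots,c_{2j+1}$ be a chain, so that consecutive curves meet once and all other pairs are disjoint. Write $t_i=t_{c_i}$, and let $a,a'$ be the boundary curves of a regular neighborhood of the chain. We use the \emph{chain relation} in the form
\begin{equation}\label{chain}
(OE)^{2j+2}=t_at_{a'},\qquad O=t_1t_3\cdots t_{2j+1},\quad E=t_2t_4\cdots t_{2j}.
\end{equation}
This is equivalent to the usual form, because $OE$ is conjugate to $t_1t_2\cdots t_{2j+1}$ in the group generated by the $t_i$. We will also use the identity
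\begin{equation}\label{square}
(OE)^2=O\cdot EOE^{-1}\cdot E^2 .
\end{equation}
For $j=1$, the element $(t_1t_3t_2)^2$ is the image of the half twist of the braid group on four strands, so it commutes with $t_1t_3$ and with $t_2$.

\subsection{Powers of Dehn twists}
The next identity is a standard tool for estimating commutator lengths; compare~\cite{k2,bkm}.

\begin{lemma}\label{ring}
Suppose that $XYZ=C$ in a group, where $C$ commutes with $Z$. Then for $k\geq0$ the element $X^{-k}C^kZ^{-k}$ is a product of $k$ conjugates of $Y$ by powers of $X$.
\end{lemma}

\begin{proof}
We have $C^kZ^{-k}=(XY)^k=X^k\,(X^{1-k}YX^{k-1})\cdots(X^{-1}YX)\,Y$.
\end{proof}

The following lemma moves an arbitrary power of a twist to another curve at a cost that does not depend on the exponent. The idea comes from the construction of long factorizations in~\cite{bkm,bmv}.

\begin{lemma}\label{transfer}
Let $Y$ be a surface with one boundary component $d$, and let $\cA\subset\Mod(Y)$ be invariant under conjugation. Suppose that for every $\phi\in\Mod(Y)$ there is $q\geq0$ such that $\phi t_d^q$ is a product of elements of $\cA$. If the curves $u$ and $v$ lie in the same $\Mod(Y)$-orbit, then there are $q,l\geq 0$ such that
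\[
\alpha\, t_v^{e}\,\beta\in\cA^L\quad\Longrightarrow\quad \alpha\, t_u^{e}\,\beta\, t_d^q\in\cA^{L+l}
\]
for all $\alpha,\beta\in\Mod(Y)$, $e\in\Z$ and $L\geq0$.
\end{lemma}

\begin{proof}
Let $v=\phi(u)$, and choose $q_i,l_i$ with $\phi t_d^{q_1}\in\cA^{l_1}$ and $\phi^{-1}t_d^{q_2}\in\cA^{l_2}$. Put $q=q_1+q_2$ and $l=l_1+l_2$. Then
\[
t_u^et_v^{-e}t_d^q=\big(t_u^e\,\phi t_d^{q_1}\,t_u^{-e}\big)\big(\phi^{-1}t_d^{q_2}\big)\in\cA^l .
\]
Conjugate this by $\alpha$ and multiply on the right by $\alpha t_v^e\beta$.
\end{proof}

The hypothesis holds for $\cP\subset\Mod_g^1$. Indeed, \eqref{chain} with $j=g$ shows that $t_c^{-1}t_\delta$ is a product of elements of $\cP$ for every nonseparating curve $c$.

\subsection{Lefschetz fibrations and their sections}
Let $g\geq 2$. A genus-$g$ Lefschetz fibration over $\Sigma_h$ with $n$ singular fibers and a section of self-intersection $-m$ exists if and only if there is a relation
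\begin{equation}\label{monodromy}
t_\delta^m=[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]\,t_{c_1}\cdots t_{c_n}\qquad\text{in }\Mod_g^1
\end{equation}
in which no $c_i$ bounds a disk or is parallel to $\delta$; see~\cite{sm,bkm}. The singular fiber with vanishing cycle $c_i$ is irreducible exactly when $c_i$ is nonseparating. Since twists and commutators are preserved by conjugation, the order in which the two kinds of factors appear is immaterial.

Nielsen's action on the circle at infinity lifts to an action of $\Mod_g^1$ on $\R$ by increasing homeomorphisms. In this action $t_\delta(x)=x+1$, and $t_c$ has a fixed point whenever $c$ is not parallel to $\delta$; see~\cite[Section 2]{sm} or~\cite[Section 3.1]{ls2}.

\begin{proposition}\label{bound}
If $n\geq1$ in \eqref{monodromy}, then $m\leq n+2h-2$.
\end{proposition}

\begin{proof}
Every element commutes with $x\mapsto x+1$. Hence $t_{c_i}$ has a fixed point in each interval $[x,x+1)$, and so $t_{c_i}(x)<x+1$ for all $x$.

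Next we claim that $[\alpha,\beta](x)<x+2$ for all $x$. Equivalently, $\alpha\beta(y)-\beta\alpha(y)<2$ for all $y$. This difference is unchanged if $\alpha$ and $\beta$ are composed with integer translations, so we may assume that $\alpha(y),\beta(y)\in[y,y+1)$. Then $\alpha\beta(y)<y+2$ and $\beta\alpha(y)\geq y$, which proves the claim.

A single twist is nontrivial in $\Mod(\Sigma_g)$, so $(n,h)\neq(1,0)$. Evaluating \eqref{monodromy} at a fixed point of $t_{c_n}$ now gives $m<2h+n-1$.
\end{proof}

\section{Construction of extremal factorizations}\label{S3}

In this section we introduce the mapping classes whose factorizations lose no boundary twisting, and we produce a large supply of them.

\subsection{Extremal mapping classes}
Let $g\geq 2$. We call $\phi\in\Mod_g^1$ \emph{extremal of length} $n$ if
\[
\phi\, t_\delta^{\,n-1}\in\cP^n .
\]
An element may be extremal of several lengths. We write $\phi\xrightarrow{s}\psi$ if $\phi P$ is conjugate to $\psi t_\delta^s$ for some $P\in\cP^s$, and we omit $s$ when its value does not matter. Both notions depend only on conjugacy classes. Arrows can be composed, and their labels add. If $\phi$ is extremal of length $n$ and $\phi\xrightarrow{s}\psi$, then $\psi$ is extremal of length $n+s$.

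It is convenient to work on the closed surface $\Sigma_g$ and to let the boundary component move. Let $b\subset\Sigma_g$ be a co-oriented curve. Let $N(b)$ be a thin annular neighborhood of it, with boundary curves $b^-$ behind $b$ and $b^+$ ahead of $b$. Removing an open disk from the interior of $N(b)$ gives a copy of $\Sigma_g^1$. For $k\in\Z$ and a diffeomorphism $H$ of $\Sigma_g$ which is the identity on $N(b)$, we define
\[
\st{b,k,H}=\text{the conjugacy class of } t_{b^+}^{k}\,t_{b^-}^{-k}\,H\text{ in }\Mod_g^1 .
\]
This depends only on the isotopy class of $H$ relative to $N(b)$. It is unchanged if $b$ and $H$ are transported by an orientation-preserving diffeomorphism of $\Sigma_g$. When $t_{b^\pm}$ occurs as a factor of $H$, it is supported just outside $N(b)$ on the indicated side. The definition gives
\begin{equation}\label{cross}
\st{b,k,t_{b^+}^eH}=\st{b,k+e,t_{b^-}^eH}.
\end{equation}
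If $b$ is nonseparating, then $\st{b,1,t_{b^-}}$ is the class of $t_{b^+}$, so it is extremal of length $1$.

\begin{lemma}\label{planar}
Let $R\subset\Sigma_g$ be a planar subsurface with boundary curves $a,b,c_1,\dots,c_l$, where $l\geq1$. Co-orient $a$ out of $R$ and the other curves into $R$. Let $k\geq 1$, and let $H$ and $H_{ij}$, for $1\leq i\leq l$ and $1\leq j\leq k$, be diffeomorphisms that are the identity near $R$. If the classes $\st{c_i,1,H_{ij}}$ are extremal, with lengths adding up to $s$, then
\[
\st{b,k,H}\xrightarrow{s}\st{a,k,\,H\,(H_{11}\cdots H_{1k})\cdots(H_{l1}\cdots H_{lk})}.
\]
\end{lemma}

\begin{proof}
Cut $R$ into pairs of pants with boundaries $(b_{i-1},c_i,b_i)$, where $b_0=b$ and $b_l=a$. Since arrows compose, it is enough to treat $l=1$. Write $c=c_1$ and $H_j=H_{1j}$, and let $n_j$ be the length of $\st{c,1,H_j}$.

The surface $Q=R\cup N(a)\cup N(b)\cup N(c)$ is a pair of pants bounded by $b^-$, $c^-$ and $a^+$. We may assume that $H$ and all $H_j$ are the identity on $Q$. Remove a disk with boundary $\delta$ from $Q$. The lantern relation reads
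\[
t_xt_yt_z=t_\delta\, t_{b^-}t_{c^-}t_{a^+},
\]
where $x$, $y$ and $z$ cut off $\delta$ together with $b^-$, $c^-$ and $a^+$, respectively. Thus
\begin{equation}\label{XYZ}
XYZ=t_\delta,\qquad X=t_xt_{b^-}^{-1},\quad Y=t_yt_{c^-}^{-1},\quad Z=t_zt_{a^+}^{-1}.
\end{equation}

There is a diffeomorphism supported in $Q$ which moves the disk into $N(b)$ and takes $x$ to $b^+$. It commutes with $H$, so $X^kH$ represents $\st{b,k,H}$. In the same way, $YH_j$ represents $\st{c,1,H_j}$, and $Z^{-k}HH_1\cdots H_k$ represents $\st{a,k,HH_1\cdots H_k}$.

By Lemma~\ref{ring}, we have $X^kY_1\cdots Y_k=t_\delta^kZ^{-k}$, where each $Y_j$ is a conjugate of $Y$ by a power of $X$. As $X$ commutes with $H_j$, the element $Y_jH_j$ is conjugate to $YH_j$. Hence $Y_jH_jt_\delta^{n_j-1}\in\cP^{n_j}$. The lemma follows from
\[
X^kH\cdot\prod_{j=1}^k\big(Y_jH_jt_\delta^{n_j-1}\big)=Z^{-k}HH_1\cdots H_k\;t_\delta^{s}.\qedhere
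\]
\end{proof}

The boundary curves of $R$ are allowed to be isotopic to one another in $\Sigma_g$. If all the $c_i$ are nonseparating, we may take $H_{ij}=t_{c_i^-}$. This gives
\begin{equation}\label{plain}
\st{b,k,H}\longrightarrow\st{a,k,H\,t_{c_1}^k\cdots t_{c_l}^k},
\end{equation}
where the new twists are supported just outside $R$.

The next lemma carries the boundary component once around a handle.

\begin{lemma}\label{lap}
Let $T\subset\Sigma_g$ be a one-holed torus whose boundary $d$ is co-oriented into $T$, and let $Y$ be the closure of its complement. Let $a\subset T$ be a co-oriented nonseparating curve. Let $k\geq1$, $e\in\Z$ and $H,B_1,\dots,B_k\in\Mod(Y)$. If the classes $\st{d,1,B_j}$ are extremal, with lengths adding up to $s$, then
\[
\st{a,k,t_{a^-}^eH}\xrightarrow{s}\st{a,k+e,t_{a^-}^e\,HB_1\cdots B_k}.
\]
\end{lemma}

\begin{proof}
Let $a'$ be a parallel copy of $a$, with the same co-orientation, lying behind the support of $t_{a^-}$. The curves $a$, $d$ and $a'$ bound a pair of pants in $T$. The curves $a$ and $d$ point into it, and $a'$ points out of it. Lemma~\ref{planar} gives an arrow to $\st{a',k,t_{a^-}^eHB_1\cdots B_k}$. The twist $t_{a^-}$ lies directly ahead of $a'$, so by \eqref{cross} this class equals $\st{a',k+e,t_{(a')^-}^eHB_1\cdots B_k}$. Finally, an isotopy supported in $T$ takes $a'$ to $a$.
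\end{proof}

\subsection{Products of blocks}
Let $Y$ be a surface with one boundary component $d$. A \emph{block} of $Y$ is an element $t_{u_1}\cdots t_{u_l}\in\Mod(Y)$, where $u_1,\dots,u_l$ are disjoint nonseparating curves which, together with $d$, form the boundary of a planar subsurface. Some of the $u_i$ may be isotopic. The set $\cB$ of blocks is invariant under conjugation.

Suppose that $Y\subset\Sigma_g$ is as in Lemma~\ref{lap}. Applying \eqref{plain} to $\st{u_1,1,t_{u_1^-}}$ shows that $\st{d,1,t_{u_1}\cdots t_{u_l}}$ is extremal of length $l$. Hence \emph{any blocks may serve as $B_1,\dots,B_k$ in Lemma~\ref{lap}}. The number of blocks is prescribed by $k$, so we need factorizations into an exact number of blocks.

For the rest of this subsection, $Y$ has genus $\gamma\geq 2$. Fix a chain $c_1,\dots,c_{2\gamma+1}$ in $Y$ and write $t_i=t_{c_i}$. One boundary curve of its neighborhood is parallel to $d$, and the other bounds a disk.

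\begin{lemma}\label{generate}
We have $t_d\in\cB^{3\gamma+3}$. For every $\phi\in\Mod(Y)$ there is $q\geq0$ such that $\phi t_d^q$ is a product of blocks.
\end{lemma}

\begin{proof}
The odd curves of the chain cut $Y$ into two planar surfaces, one of which contains $d$. So the element $O$ of \eqref{chain} is a block. The even curves cut $Y$ into a single planar surface, so $E^2$ is a block. The first claim now follows from \eqref{chain} and \eqref{square}. These formulas also show that $O^{-1}t_d$ is a product of blocks. It remains to prove that $O$ normally generates $\Mod(Y)$, and we argue as in~\cite{lm}.

Pass to the quotient in which $O=1$. The twist $t_2$ commutes with $t_5,t_7,\dots,t_{2\gamma+1}$, and hence with $t_1t_3$. This means that $t_3t_2t_3^{-1}=t_1^{-1}t_2t_1$. By the braid relations, $t_2^{-1}t_3t_2=t_2t_1t_2^{-1}$. Therefore $t_3=t_2^2t_1t_2^{-2}$ commutes with $t_4$, and the braid relation gives $t_3=t_4$.

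Any two nonseparating curves are joined by a sequence of curves in which consecutive ones meet once. It follows that all nonseparating twists have the same image $t$, so the quotient is cyclic. It is therefore trivial if $\gamma\geq3$. If $\gamma=2$, then $t^{10}=1$ and $t^3=O=1$, so it is trivial again.
\end{proof}

Thus Lemma~\ref{transfer} applies to $\cA=\cB$.

\begin{proposition}\label{blocks}
Let $d'$ be a curve bounding a one-holed torus in $Y$. Let $v_1,\dots,v_s$ be nonseparating curves in $Y$, and let $K\in\Mod(Y)$. For every sufficiently large $p$ there is a constant $C$ such that
\[
t_d^{\,p}\,t_{d'}^{-p}\,t_{v_1}^{e_1}\cdots t_{v_s}^{e_s}\,K\in\cB^L
\]
for all integers $e_1,\dots,e_s$ and all $L\geq|e_1+\dots+e_s|+C$.
\end{proposition}

\begin{proof}
Choose the chain so that $d'$ bounds a neighborhood of $c_1\cup c_2$. Let $F$ be a neighborhood of $c_1\cup c_2\cup c_3$. Its boundary curves $a,a'$ are nonseparating, and $Y\setminus F$ is connected. Choose a curve $f\subset Y\setminus F$ which cobounds a pair of pants with $a$ and $d$. Then $f$ is nonseparating, and $t_f$ commutes with $\Mod(F)$. Since $c_1,c_3,a$ bound a pair of pants in $F$, both $t_at_f$ and $t_1t_3t_f$ are blocks. For $x,y\geq0$ we therefore have
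\begin{equation}\label{b1}
t_a^xt_f^x\in\cB^x,\qquad t_1^yt_3^yt_f^y\in\cB^y .
\end{equation}

Next, apply Lemma~\ref{ring} with $k=2w$ to the identity \eqref{square} for the chain $c_1,c_2,c_3$. It expresses $(t_1t_3)^{-2w}(t_at_{a'})^wt_2^{-4w}$ as a product of $2w$ conjugates of $t_1t_3$ by elements of $\Mod(F)$. Multiplying each factor by $t_f$ gives
\begin{equation}\label{b2}
t_1^{-2w}t_3^{-2w}\,t_a^wt_{a'}^w\,t_2^{-4w}\,t_f^{2w}\in\cB^{2w}\qquad(w\geq0).
\end{equation}

Finally, cutting $F$ along $c_1$ gives a four-holed sphere in which $d'$ and $c_3$ meet twice. So there is a nonseparating curve $z$ with $t_{d'}t_3t_z=t_1^2t_at_{a'}$. Apply Lemma~\ref{ring} with $k=p$, and multiply each conjugate of $t_3$ by $t_1t_f$, which commutes with $t_{d'}$ and $t_3$. We get
\begin{equation}\label{b3}
t_{d'}^{-p}\,t_1^{3p}\,t_a^pt_{a'}^p\,t_z^{-p}\,t_f^p\in\cB^p .
\end{equation}

The product of the elements in \eqref{b3}, \eqref{b1} and \eqref{b2} lies in $\cB^{p+x+y+2w}$. It consists of $t_{d'}^{-p}$ followed by powers of twists about a fixed list of nonseparating curves. The exponents of the latter add up to $5p+2x+3y-4w$.

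Suppose that this sum equals $e=e_1+\dots+e_s$. Use Lemma~\ref{transfer} to move each of these powers to $c_1$. Write the resulting power $t_1^e$ as $t_1^{e_1}\cdots t_1^{e_s}$, and move the $i$th factor to $v_i$. Then multiply by a factorization of $Kt_d^q$ given by Lemma~\ref{generate}. We obtain
\[
t_d^{\,q_0}\,t_{d'}^{-p}\,t_{v_1}^{e_1}\cdots t_{v_s}^{e_s}\,K\in\cB^{p+x+y+2w+l_0},
\]
where $q_0$ and $l_0$ are independent of $p,x,y,w$ and the $e_i$. For $p\geq q_0$, we multiply by $t_d^{p-q_0}\in\cB^{(3\gamma+3)(p-q_0)}$ to get the required element.

It remains to choose $x,y,w$. Put $e'=e-5p$ and $L'=L-p-l_0-(3\gamma+3)(p-q_0)$. We need nonnegative integers with
\[
2x+3y-4w=e',\qquad x+y+2w=L'.
\]
These equations say that $x=3L'-e'-10w$ and $y=e'-2L'+8w$. So we need an integer $w\geq0$ with
\[
\frac{2L'-e'}{8}\leq w\leq\frac{3L'-e'}{10}.
\]
This interval has length $(2L'+e')/40$. If $L'\geq|e'|+20$, then its left endpoint is positive and its length is at least one. That inequality holds for all $L\geq|e|+C$ once $C$ is large enough in terms of $p$.
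\end{proof}

\subsection{Breeding across two handles}
We now combine two of the factorizations from Proposition~\ref{blocks}, supported in the complements of two different handles. The point is that about $r$ applications of Lemma~\ref{lap} make room for about $r^2/2$ blocks, while the twists that have to be cancelled have exponents linear in $r$.

\begin{proposition}\label{main}
Let $g\geq3$. Let $T\subset\Sigma_g$ be a one-holed torus whose boundary $d$ is co-oriented out of $T$, and let $Y$ be the closure of its complement. Then $\st{d,1,K}$ is extremal for every $K\in\Mod(Y)$.
\end{proposition}

\begin{proof}
Put $T_2=T$, and choose a one-holed torus $T_1$ disjoint from it. For $i=1,2$, let $d_i=\partial T_i$, let $a_i\subset T_i$ be a co-oriented nonseparating curve, and let $Y_i$ be the closure of $\Sigma_g\setminus T_i$. Each $Y_i$ has genus $g-1\geq2$. Co-orient $d_1$ out of $T_1$ and $d_2$ into $T_2$, so that $d$ is $d_2$ with its co-orientation reversed. Choose disjoint curves $u_1,\dots,u_{g-2}$ which cut $Y_1\cap Y_2$ into a connected planar surface $R$, and put $U=t_{u_1}^2\cdots t_{u_{g-2}}^2$.

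Consider the elements
\begin{align*}
W_1&=t_{d_1}^{\,p}\,t_{d_2}^{-p}\,t_{a_2}^{-r-1}\,U^{-r-p}\in\Mod(Y_1),\\
W_2&=t_{d_2}^{\,p}\,t_{d_1}^{-p}\,t_{a_1}^{-r-1}\,K\in\Mod(Y_2).
\end{align*}
First fix $p>0$ so large that Proposition~\ref{blocks} applies to both. Then choose $r\geq3$ so large that $W_1$ is a product of exactly $\binom r2$ blocks of $Y_1$, and $W_2$ is a product of exactly $\binom r2-1$ blocks of $Y_2$. Put $V=t_{a_1}^{r+1}t_{d_1}^{p}t_{d_2}^{-p}\in\Mod(Y_2)$, so that $VW_2=K$.

We start from the extremal class $\st{a_1,1,t_{a_1^-}}$. Apply Lemma~\ref{lap} in $T_1$ with $e=1$ and $k=1,2,\dots,r-1$ in turn. This uses $\binom r2$ blocks, which we take to be those of $W_1$. Then apply \eqref{plain} to the pair of pants obtained by cutting $T_1$ along $a_1$. We get
\[
\st{a_1,1,t_{a_1^-}}\longrightarrow\st{a_1,r,t_{a_1^-}W_1}\longrightarrow\st{d_1,r,t_{a_1}^{r+1}W_1}.
\]
The factor $t_{d_1}^p$ of $W_1$ lies ahead of $d_1$. By \eqref{cross}, the last class equals
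\[
\st{d_1,\,r+p,\;t_{a_1}^{r+1}\,t_{d_1^-}^{\,p}\,t_{d_2}^{-p}\,t_{a_2}^{-r-1}\,U^{-r-p}} .
\]

All the twists in this expression can be supported outside $R$, with $t_{d_2}^{-p}$ ahead of $d_2$. The boundary of $R$ consists of $d_1$, $d_2$ and two copies of each $u_i$. So applying \eqref{plain} to $R$ multiplies by $U^{r+p}$. It gives an arrow to
\[
\st{d_2,\,r+p,\;t_{a_1}^{r+1}\,t_{d_1}^{\,p}\,t_{d_2^+}^{-p}\,t_{a_2}^{-r-1}}=\st{d_2,r,V\,t_{a_2}^{-r-1}},
\]
where the equality is \eqref{cross}.

Next apply \eqref{plain} to the pair of pants obtained by cutting $T_2$ along $a_2$. We enter through $d_2$ and leave through one copy of $a_2$, while the other copy contributes $t_{a_2}^r$. Thus
\[
\st{d_2,r,V\,t_{a_2}^{-r-1}}\longrightarrow\st{a_2,r,t_{a_2^+}^{-1}V}=\st{a_2,r-1,t_{a_2^-}^{-1}V}.
\]

Now apply Lemma~\ref{lap} in $T_2$ with $e=-1$ and $k=r-1,r-2,\dots,2$ in turn. This uses $\binom r2-1$ blocks, which we take to be those of $W_2$. Finally, apply \eqref{plain} to the same pair of pants as before, this time leaving through $d$. We get
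\[
\st{a_2,r-1,t_{a_2^-}^{-1}V}\longrightarrow\st{a_2,1,t_{a_2^-}^{-1}K}\longrightarrow\st{d,1,K}.
\]
Arrows preserve extremality, so $\st{d,1,K}$ is extremal.
\end{proof}

\section{Sections of self-intersection $2-2h-n$}\label{S4}

In this section $g\geq3$, and we prove Theorems~\ref{T1} and~\ref{T2}. Let $b\subset\Sigma_g$ be a co-oriented nonseparating curve, and let
\[
\pi=t_{b^+}t_{b^-}^{-1}\in\Mod_g^1
\]
be the map that pushes the boundary component once around $b$. All co-oriented nonseparating curves are equivalent under orientation-preserving diffeomorphisms. Hence $\pi$ represents $\st{c,1,1}$ for every such curve $c$. Reversing the co-orientation shows that $\pi^{-1}$ is conjugate to $\pi$.

\begin{lemma}\label{alllengths}
There is an integer $n_1$ such that $\pi$ is extremal of length $n$ for every $n\geq n_1$.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the set of $n$ such that $\pi$ is extremal of length $n$. In the notation of Proposition~\ref{main}, choose a pair of pants in $Y$ bounded by $d$ and two nonseparating curves $u,c$. By \eqref{plain}, we have $\st{d,1,t_u^{-1}}\to\st{c,1,1}$. So $\mathcal{L}$ is not empty. Lemma~\ref{planar}, applied with $k=1$ to a pair of pants with three nonseparating boundary curves, shows that $\mathcal{L}$ is closed under addition. It is therefore enough to prove that $D=\gcd\mathcal{L}$ equals $1$.

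\smallskip\noindent\emph{Claim.} Let $T$ be a one-holed torus and $a\subset T$ a co-oriented nonseparating curve. Let $K=t_{v_1}^{\epsilon_1}\cdots t_{v_s}^{\epsilon_s}$, where $\epsilon_i=\pm1$ and the $v_i$ are nonseparating curves disjoint from $T$. Then $\st{a,1,K}$ is extremal of some length congruent to $\sum\epsilon_i$ modulo $D$.

\smallskip
Co-orient $\partial T$ into $T$, and let $v$ be a nonseparating curve disjoint from $T$. Choose a pair of pants bounded by $\partial T$, $v$ and a nonseparating curve $v'$. Applying Lemma~\ref{planar} to $\st{v,1,t_{v^-}}$ and $\st{v',1,1}$ shows that $\st{\partial T,1,t_v}$ is extremal of a length $n_+\equiv1\pmod D$.

Since $g\geq3$, there is a one-holed torus $T'$ disjoint from $T\cup v$. By Proposition~\ref{main}, the class $\st{\partial T',1,t_v^{-1}}$ is extremal when $\partial T'$ points out of $T'$. Cut the surface between $T$ and $T'$ into a connected planar surface along $g-2$ curves, one of which is $v$. Apply Lemma~\ref{planar} to this planar surface, using $\st{c,1,1}$ at each new boundary curve $c$. It follows that $\st{\partial T,1,t_v^{-1}}$ is extremal of some length $n_-$. By a change of coordinates, the same $n_+$ and $n_-$ work for every $v$.

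Now start from $\st{a,1,1}$ and apply Lemma~\ref{lap} repeatedly with $k=1$ and $e=0$. This shows that $\st{a,1,K}$ is extremal, each letter of $K$ adding $n_+$ or $n_-$ to the length. Taking $K=t_vt_v^{-1}$ gives $n_++n_-\equiv0\pmod D$. So $n_-\equiv-1\pmod D$, and the claim follows.

\smallskip
Since $g\geq3$, there is a four-holed sphere $\Lambda\subset\Sigma_g$ with connected complement. Let $b_1,\dots,b_4$ be its boundary curves, co-oriented out of $\Lambda$. Write the lantern relation as $t_{x_1}t_{x_2}t_{x_3}=t_{b_1}t_{b_2}t_{b_3}t_{b_4}$, where $x_1$, $x_2$ and $x_3$ cut off the pairs $\{b_1,b_2\}$, $\{b_2,b_3\}$ and $\{b_3,b_1\}$. All seven curves are nonseparating. The elements
\[
K_1=t_{x_1}t_{b_3}^{-1}t_{b_4}^{-1},\qquad K_2=t_{x_2}t_{b_1}^{-1},\qquad K_3=t_{x_3}t_{b_2}^{-1}
\]
satisfy $K_1K_2K_3=1$ in $\Mod(\Lambda)$.

For $i=1,2,3$, join the two boundary curves in the pair cut off by $x_i$ by an arc in $\Lambda$ missing $x_i$, and close this arc up outside $\Lambda$. A neighborhood of the union of the resulting curve and $b_i$ is a one-holed torus disjoint from the curves occurring in $K_i$. By the claim, the classes $\st{b_i,1,K_i}$ are extremal, with lengths congruent to $-1$, $0$ and $0$ modulo $D$.

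Outside $\Lambda$ there is a four-holed sphere bounded by $b_1,b_2,b_3$ and a nonseparating curve $b_0$. Lemma~\ref{planar} shows that $\st{b_0,1,K_1K_2K_3}=\st{b_0,1,1}$ is extremal of a length congruent to $-1$ modulo $D$. This length lies in $\mathcal{L}$, so $D=1$.
\end{proof}

\begin{lemma}\label{handles}
For all $n\geq n_1$ and $h\geq0$, the element $\pi\,t_\delta^{\,n+2h-1}$ is a product of $n$ elements of $\cP$ and $h$ commutators.
\end{lemma}

\begin{proof}
The case $h=0$ is Lemma~\ref{alllengths}. Consider \eqref{XYZ} for a pair of pants with three nonseparating boundary curves. Then $X^{\pm1}$, $Y^{\pm1}$ and $Z^{\pm1}$ are all conjugate to $\pi$. In particular $Y$ is conjugate to $X^{-1}$, so $Z^{-1}t_\delta=XY$ is a commutator. Its conjugate $Yt_\delta$ is a commutator too. The identity
\[
\big(Xt_\delta^{\,n+2h-1}\big)\big(Yt_\delta\big)=Z^{-1}t_\delta^{\,n+2h+1}
\]
now gives the lemma by induction on $h$.
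\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The inequality is Proposition~\ref{bound}. Put $n_0=2n_1$, and let $n\geq n_0$. Since $\pi^{-1}$ is conjugate to $\pi$, Lemma~\ref{handles} shows that
\begin{equation}\label{two}
t_\delta^{\,n+2h-2}=\big(\pi\,t_\delta^{\,n-n_1+2h-1}\big)\big(\pi^{-1}t_\delta^{\,n_1-1}\big)
\end{equation}
is a product of $n$ elements of $\cP$ and $h$ commutators. This is a relation of the form \eqref{monodromy} with $m=n+2h-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The condition is necessary by Proposition~\ref{bound}. For the converse we need two more families of relations.

First, take \eqref{two} with $h=0$ and $n=n_0$, and move one twist to the left side. After conjugation this gives $t_{b^+}^{-1}t_\delta^{\,n_0-2}\in\cP^{n_0-1}$. Multiplying by $t_{b^-}$, we obtain $\pi^{-1}t_\delta^{\,n_0-2}\in\cP^{n_0}$. So for $n\geq n_0+n_1$ and $h\geq0$, the element
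\begin{equation}\label{three}
t_\delta^{\,n+2h-3}=\big(\pi\,t_\delta^{\,n-n_0+2h-1}\big)\big(\pi^{-1}t_\delta^{\,n_0-2}\big)
\end{equation}
is also a product of $n$ elements of $\cP$ and $h$ commutators.

Second, we recall the long factorizations of~\cite{bmv}. Take a chain $c_1,c_2,c_3$ whose neighborhood has nonseparating boundary curves $a,a'$. By \eqref{chain}, we have $t_1^{-1}t_3^{-1}t_at_{a'}\in\cP^{10}$. Hence $t_1^{-w}t_3^{-w}t_a^wt_{a'}^w\in\cP^{10w}$ for all $w\geq0$. Use Lemma~\ref{transfer} to move the last two powers to $c_1$ and $c_3$. This gives constants $q,l\geq0$ such that
\begin{equation}\label{long}
t_\delta^{\,q}\in\cP^{10w+l}\qquad\text{for all }w\geq0 .
\end{equation}

Now let $m,n$ be large, with $m\leq n+2h-2$. We may always add trivial commutators to a relation. If $m>n-2$, then $m$ equals $n+2h'-2$ or $n+2h'-3$ for some $h'$ with $1\leq h'\leq h$. This case is covered by \eqref{two} and \eqref{three}.

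It remains to show that $t_\delta^m\in\cP^{m+j}$ for every $j\geq2$, provided that $m$ exceeds a bound independent of $j$. Put $m_1=n_0+n_1$. For $j=2,3$ and $m\geq m_1$, this follows from \eqref{two} and \eqref{three} with $h=0$. Every $j\geq2$ is a sum of twos and threes. Multiplying these relations together therefore gives the assertion whenever $m\geq jm_1$. This handles the finitely many $j$ with $2\leq j<l-q+2$.

For every other $j$, write $j=10w+(l-q)+j'$ with $w\geq0$ and $2\leq j'\leq11$. If $m\geq q+11m_1$, then $t_\delta^{m-q}\in\cP^{m-q+j'}$. Multiplying by \eqref{long} gives $t_\delta^m\in\cP^{m+j}$.
\end{proof}

Following~\cite{ls2}, we call a pair consisting of a Lefschetz fibration over $\mathbb{S}^2$ and a section \emph{decomposable} if it is the fiber sum of two such pairs, each having a singular fiber.

\begin{corollary}
For $g\geq3$ and all large $m$, there is a genus-$g$ Lefschetz fibration $f\colon X\to\mathbb{S}^2$ with a section $S$ of self-intersection $-m$ such that $f$ is a twisted fiber sum and $X$ is minimal, but the pair $(f,S)$ is not decomposable.
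\end{corollary}

\begin{proof}
Take \eqref{two} with $h=0$ and $n=m+2$. Each of the two factors becomes trivial when $\delta$ is capped off. So $f$ is a twisted fiber sum of two nontrivial fibrations, and $X$ is minimal by Usher's theorem~\cite{u}. Both the number of singular fibers and the self-intersection add under fiber sums of pairs. If $(f,S)$ were decomposable, Proposition~\ref{bound} would therefore give $m\leq n-4$.
\end{proof}

\section{Genus-$2$ Lefschetz fibrations}\label{S5}

In genus $2$ the complement of a handle is a one-holed torus, so Proposition~\ref{blocks} is not available. We apply Lemma~\ref{transfer} on the whole surface instead, at the price of a bounded loss.

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix a curve $d$ bounding a one-holed torus in $\Sigma_2^1$. For $k\geq1$ we construct three relations in $\Mod_2^1$. In each of them, $F_i$ denotes a product of powers of twists about a list of nonseparating curves that does not depend on $k$.

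First, embed a four-holed sphere whose boundary consists of $\delta$ and three nonseparating curves. The three interior curves of the lantern relation are then nonseparating too. Lemma~\ref{ring}, with exponent $4k$, gives
\begin{equation}\label{g1}
t_\delta^{4k}F_1\in\cP^{4k},\qquad\text{where $F_1$ has exponent sum }4k .
\end{equation}

Second, consider a disk with outer boundary $b_0$ and four holes $b_1,\dots,b_4$ in convex position. Write $\tau_I$ for the twist about the convex curve enclosing the holes indexed by $I$. We number the holes cyclically, in the direction for which the lantern relations take the following form (compare~\cite{mm}):
\begin{gather*}
\tau_{12}\tau_{13}\tau_{23}=t_{b_1}t_{b_2}t_{b_3}\tau_{123},\qquad
\tau_{12}\tau_{14}\tau_{24}=t_{b_1}t_{b_2}t_{b_4}\tau_{124},\\
\tau_{123}\tau_{124}\tau_{34}=\tau_{12}\,t_{b_3}t_{b_4}t_{b_0}.
\end{gather*}
Together they give
\[
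\tau_{12}\tau_{13}\tau_{23}\tau_{14}\tau_{24}\tau_{34}=t_{b_0}t_{b_1}^2t_{b_2}^2t_{b_3}^2t_{b_4}^2 .
\]
The right side is central in the mapping class group of the holed disk. After a cyclic permutation, the left side becomes $XYZ$, where
\[
X=\tau_{34}\tau_{12},\qquad Z=\tau_{23}\tau_{14},\qquad Y=\tau_{13}\cdot Z\tau_{24}Z^{-1}.
\]
Each of $X$ and $Z$ is a product of twists about two disjoint curves.

Glue $b_0$ to $b_2$ and $b_3$ to $b_4$. The result is $\Sigma_2^1$ with $\delta=b_1$. The curve of $\tau_{34}$ bounds a one-holed torus, and we identify it with $d$. The curves of the other five twists $\tau_{ij}$ are nonseparating. Lemma~\ref{ring} gives
\begin{equation}\label{g2}
t_\delta^{2k}\,t_d^{-k}F_2\in\cP^{2k},\qquad\text{where $F_2$ has exponent sum }7k-3k=4k .
\end{equation}

Third, let $u,v$ be curves meeting once in the one-holed torus bounded by $d$. The element $(t_ut_v)^3=t_u^2\cdot t_u^{-1}t_v^2t_u\cdot t_v^2$ commutes with $t_u$ and $t_v$, and its square is $t_d$. By Lemma~\ref{ring}, the element $W=t_u^{-4k}t_d^{\,k}t_v^{-4k}$ is a product of $2k$ conjugates of $t_v^2$. Each of these is a block of the torus, consisting of two twists.

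Let $a$ be a nonseparating curve in the complementary handle of $\Sigma_2$. Applying Lemma~\ref{lap} $2k$ times, with $e=0$ and one block each time, gives $\st{a,1,1}\xrightarrow{4k}\st{a,1,W}$. Put $\pi=t_{a^+}t_{a^-}^{-1}$, and fix factorizations $\pi t_\delta^{q_1}\in\cP^{l_1}$ and $\pi^{-1}t_\delta^{q_2}\in\cP^{l_2}$. The arrow shows that $\pi Wt_\delta^{4k+q_1}\in\cP^{4k+l_1}$. Multiplying on the left by $\pi^{-1}t_\delta^{q_2}$, we get
\begin{equation}\label{g3}
t_\delta^{4k+q_1+q_2}\,t_d^{\,k}F_3\in\cP^{4k+l_1+l_2},\qquad\text{where $F_3$ has exponent sum }-8k .
\end{equation}

Multiply \eqref{g1}, \eqref{g2} and \eqref{g3}. Use Lemma~\ref{transfer} to move every power occurring in $F_1$, $F_2$ and $F_3$ to the curve $u$. Since $t_u$ commutes with $t_d$, the powers of $t_u$ and $t_d$ all cancel. Hence there are constants $q,l$ such that
\[
t_\delta^{10k+q}\in\cP^{10k+l}\qquad\text{for all }k\geq1 .
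\]
Finally, $t_\delta\in\cP^{30}$ by \eqref{chain}. Multiplying by at most nine copies of this relation reaches every exponent $m\geq q+10$ with a bounded number of additional twists. The finitely many smaller values of $m$ are covered by $t_\delta^m\in\cP^{30m}$.
\end{proof}

\begin{remark}
Let $\ell_g(m)$ be the least number of singular fibers of a genus-$g$ Lefschetz fibration over $\mathbb{S}^2$ having a section of self-intersection $-m$. Then $\ell_1(m)=12m$. Our results give $m+2\leq\ell_2(m)\leq m+C$ for all $m\geq 1$, and $\ell_g(m)=m+2$ for $g\geq3$ and all large $m$.
\end{remark}

\end{document}
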